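\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{A short proof of the rainbow matching conjecture for large 3-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rainbow matching conjecture of Aharoni and Howard and of Huang, Loh, and Sudakov states that, for $n\ge km$, one can select pairwise disjoint edges, one from each of $m$ given $k$-uniform hypergraphs on $[n]$, as soon as each of them has more than $\max\{\binom nk-\binom{n-m+1}{k},\binom{km-1}{k}\}$ edges. Gao, Lu, Ma, and Yu established this for $k=3$ and all sufficiently large $n$. We give a short, self-contained proof of their theorem. It uses no absorption, nibble, containers, or compactness, and it assumes no case of the Erd\H{o}s matching conjecture. The main step is an elementary inequality for three independent random variables.
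\end{abstract}

\noindent{\bf Key words:} Rainbow matching conjecture, Erd\H{o}s matching conjecture, Fractional matching

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. A \emph{$k$-graph} on $[n]$ is a set $F$ of $k$-element subsets of $[n]$, called \emph{edges}, and a \emph{matching} is a collection of pairwise disjoint edges. A family $\mathcal F=\{F_1,\dots,F_m\}$ of $k$-graphs, not necessarily distinct, \emph{admits a rainbow matching} if there are pairwise disjoint edges $e_1\in F_1,\dots,e_m\in F_m$.

For $n\ge km$, there are two obvious $k$-graphs on $[n]$ without a matching of size $m$. The first, $S(n,m,k)$, consists of the $k$-sets meeting $[m-1]$. The second, $D(n,m,k)$, consists of the $k$-subsets of $[km-1]$. The larger of the two has
\[
f(n,m,k):=\max\left\{\binom nk-\binom{n-m+1}{k},\ \binom{km-1}{k}\right\}
\]
edges, and the matching conjecture of Erd\H{o}s \cite{Erdos} says that any more edges force a matching of size $m$. For $k=3$ this was proved by {\L}uczak and Mieczkowska \cite{LM} when $n$ is large, and by Frankl \cite{Frankl} for all $n$; see also \cite{FRR}. Aharoni and Howard \cite{AH} and Huang, Loh, and Sudakov \cite{HLS} independently suggested a stronger statement.

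\begin{conj}[\cite{AH,HLS}]\label{conj}
If $n\ge km$ and $F_1,\dots,F_m$ are $k$-graphs on $[n]$, each with more than $f(n,m,k)$ edges, then $\{F_1,\dots,F_m\}$ admits a rainbow matching.
\end{conj}

The conjecture was verified for $n>3k^2m$ in \cite{HLS}, and further ranges were obtained in \cite{FK,KL,Kup,LWY}. Our subject is the following theorem of Gao, Lu, Ma, and Yu.

\begin{thm}[\cite{GLMY}]\label{main}
There is a constant $n_0$ with the following property. Let $n,m$ be positive integers with $n\ge n_0$ and $n\ge 3m$, and let $F_1,\dots,F_m$ be $3$-graphs on $[n]$, each with more than $f(n,m,3)$ edges. Then $\{F_1,\dots,F_m\}$ admits a rainbow matching.
\end{thm}

The proof in \cite{GLMY} needs the {\L}uczak--Mieczkowska theorem and a stability version of it, along with absorption, two rounds of randomization, the nibble, and containers. Very recently, Ling \cite{Ling} proved Conjecture~\ref{conj} whenever $k+m$ is large. For fixed $k$, that proof applies the sharp tail bound of Chi, Sun, and Wang \cite{CSW}, including its equality cases, to a limiting distribution. It then treats separately the families near $S(n,m,k)$ and those near $D(n,m,k)$.

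We prove Theorem~\ref{main} directly, quoting only Farkas' lemma and the inequalities of Markov and Hoeffding. After shifting, induction on $m$ lets us assume that no $F_i$ contains $\{1,3m-1,3m\}$, and $S(n,m,3)$ then needs no separate treatment. We show that each $F_i$ either contains one explicit matching of size $m$ or has a fractional matching of size $(1+\delta)m$, where $\delta>0$ is absolute. If few of the $F_i$ miss an edge of the explicit matching, it is itself a rainbow matching. If many do, there is enough room to choose the edges at random.

The new ingredient is the inequality
\[
\PP(X+Y>1)\le 2\,\PP(X+Y+Z\le 0)
\]
for independent random variables $X,Y,Z\ge-1$ of mean zero (Lemma~\ref{tail}). It replaces both the {\L}uczak--Mieczkowska theorem and its stability version. Several other ideas come from earlier work, although we prove what we need of them. The explicit matching and the count in Lemma~\ref{extremal} are adapted from \cite[Lemma~3.1]{GLMY}. The inductive step and the final division of the $F_i$ into two types also have counterparts in \cite{GLMY}. The sampling and sorting argument of Lemma~\ref{rounding} appears in \cite[Lemma~2.1 and Section~3.1]{Ling}. The link between fractional matchings and tail probabilities is due to Alon et al.\ \cite{AFHRRS} (see also \cite{LMS}), and shorter sums are compared with the lower tail of the full sum, by a different method, in \cite{CSW}.

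Section~2 collects the preliminaries. In Section~3 we find the first edges of the explicit matching in every $F_i$. The probabilistic inequality is proved in Section~4 and is used in Section~5 to produce large fractional matchings. Section~6 contains the proof of Theorem~\ref{main}.

\section{Previous results and lemmas}

All constants implicit in $O(\cdot)$ are absolute, and $x_+:=\max\{x,0\}$. For triples $e=\{x<y<z\}$ and $e'=\{x'<y'<z'\}$, write $e\le e'$ if $x\le x'$, $y\le y'$, and $z\le z'$. A $3$-graph $F$ is {\bf stable} if $e\le e'\in F$ implies $e\in F$. Equivalently, replacing a vertex of an edge by a smaller vertex outside that edge always gives an edge.

\begin{lem}[\cite{HLS}, Lemma 2.1]\label{shift}
If $3$-graphs $F_1,\dots,F_m$ on $[n]$ admit no rainbow matching, then there are stable $3$-graphs on $[n]$ of the same sizes that admit no rainbow matching.
\end{lem}

\begin{proof}
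Fix $x<y$. In every $F_i$, replace $y$ by $x$ in each edge containing $y$ but not $x$, unless the result is already in $F_i$. If a rainbow matching of the new family uses a new edge, then exchanging $x$ and $y$ in all its edges gives a rainbow matching of the old family. So the new family admits none. Each nontrivial step lowers the sum of all vertex labels over all edges, so repeating the operation ends with stable $3$-graphs.
\end{proof}

A \emph{fractional matching} of $F$ assigns nonnegative weights to the edges so that the edges through any vertex have total weight at most $1$. It is \emph{perfect} if this total is $1$ at every vertex. Its \emph{size} is the sum of all weights, and $\nu^*(F)$ is the largest possible size. For stable $3$-graphs, fractional matchings are easy to round (cf.\ \cite{Ling}).

\begin{lem}\label{rounding}
Let $m$ be sufficiently large and $r=\lceil m^{2/3}\rceil$. Let $F_1,\dots,F_m$ be stable $3$-graphs on $[n]$ such that $\nu^*(F_i)>r$ for all $i$ and
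\[
\sum_{i=1}^m\frac1{\nu^*(F_i)-r}\le1.
\]
Then $\{F_1,\dots,F_m\}$ admits a rainbow matching.
\end{lem}

\begin{proof}
From a largest fractional matching of $F_i$ discard the edges meeting $[r]$; the remaining weight is at least $\nu^*(F_i)-r$. Independently for each $i$, choose a remaining edge $e_i$ with probability proportional to its weight. Then $\PP(v\in e_i)\le 1/(\nu^*(F_i)-r)$ for every vertex $v$.

Let $L_v=\sum_i|e_i\cap[v]|$. We have $L_v=0$ for $v\le r$, and $L_v\le 3m\le v$ for $v\ge 3m$. For $r<v<3m$, the variable $L_v$ is a sum of $m$ independent terms in $[0,3]$, and $\EE L_v\le v-r$. Hoeffding's inequality \cite{Hoeffding} gives
\[
\PP(L_v>v)\le \PP(L_v\ge \EE L_v+r)\le e^{-2r^2/(9m)}<\frac1{3m}.
\]
So we can fix $e_1,\dots,e_m$ with $L_v\le v$ for all $v$.

List the $3m$ pairs $(v,i)$ with $v\in e_i$ in nondecreasing order of $v$. The position of $(v,i)$ in the list is at most $L_v\le v$. Hence the positions of the three pairs with second entry $i$ form a triple $e_i'\le e_i$. These triples are pairwise disjoint, and $e_i'\in F_i$ by stability.
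\end{proof}

Next we record two estimates for $f(n,m,3)$, the first of which is a case of \cite[Proposition~5.1]{Frankl}. From now on $n\ge 3m$, and we write
\[
n=(3+\tau)m.
\]

\begin{lem}\label{f}
{\rm (a)} If $m\ge2$, then $f(n,m,3)\ge f(n-1,m-1,3)+\binom{n-1}2$.\\
{\rm (b)} If $\tau\le 8$, then $6f(n,m,3)/m^3\ge 27+15(\tau-0.49)_+-O(1/m)$.
\end{lem}

\begin{proof}
(a) Let $A=\binom{n-1}3-\binom{n-m+1}3$ and $B=\binom{3m-4}3$, so that $f(n-1,m-1,3)=\max\{A,B\}$. Clearly $A+\binom{n-1}2\le f(n,m,3)$. If $n\ge4m-5$, then $A\ge(m-2)\binom{n-m+1}2\ge(m-2)\binom{3m-4}2=B$. Otherwise $\binom{n-1}2\le\binom{4m-7}2\le3\binom{3m-4}2\le\binom{3m-1}3-B$.

(b) The left side is $\max\{27,\,19+15\tau+3\tau^2\}+O(1/m)$, and $19+3\tau^2>19.7>27-15\cdot0.49$ when $\tau\ge0.49$.
\end{proof}

Given $n$ and $m$, call a $3$-graph $F$ on $[n]$ {\bf reduced} if it is stable, $|F|>f(n,m,3)$, and $\{1,3m-1,3m\}\notin F$.

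\begin{lem}\label{reduced}
If $F$ is reduced, then every edge of $F$ has at least two vertices in $[3m-2]$, and $n<11m$, that is, $\tau<8$.
\end{lem}

\begin{proof}
Any triple with at most one vertex in $[3m-2]$ is $\ge\{1,3m-1,3m\}$, which gives the first assertion. Consequently
\[
\tfrac12(m-1)(n-m)^2\le\binom n3-\binom{n-m+1}3<|F|\le n\binom{3m-2}2\le\tfrac92(m-1)mn.
\]
Thus $m>1$ and $(n-m)^2<9mn$, and so $n<11m$.
\end{proof}

\section{Extremal configuration $D(n,m,3)$}

The triples
\[
g_j:=\{2j-1,\ 2j,\ 3m+1-j\},\qquad j\in[m],
\]
partition $[3m]$, and $D(n,m,3)$ contains all of them but $g_1$. We show that the first $\lfloor m/10\rfloor$ of them lie in every reduced $3$-graph.

\begin{lem}\label{extremal}
If $m$ is sufficiently large and $F$ is reduced, then $g_j\in F$ for all $j\le m/10$.
\end{lem}

\begin{proof}
Suppose that $g_{h+1}\notin F$, where $0\le h\le m/10$. By stability, $F$ has no edge $\{x<y<z\}$ with $x>2h$ and $z\ge3m-h$. So $F$ misses at least $h\binom{3m-3h-1}2$ triples of $[3m-1]$. Moreover, each edge with $z\ge3m$ has $x\le2h$ and, by Lemma~\ref{reduced}, $y<3m$. There are therefore at most $6hm(\tau m+1)$ such edges. For large $m$ we have $\binom{3m-3h-1}2\ge3.6m^2+6m$, and hence
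\[
|F|\le\binom{3m-1}3+6hm^2(\tau-0.6).
\]
As $|F|>\binom{3m-1}3$, this forces $\tau>0.6$. But then $6|F|/m^3\le27+3.6(\tau-0.6)$, contrary to Lemma~\ref{f}(b).
\end{proof}

\section{A probabilistic lemma}

The bound $5/9$ below is a special case of an inequality of Samuels \cite{Samuels}, and the reduction to two-valued variables is standard in such problems.

\begin{lem}\label{tail}
Let $X,Y,Z$ be independent random variables of mean zero, each taking finitely many values in $[-1,\infty)$. Put $\pi=\PP(X+Y>1)$ and $\rho=\PP(X+Y+Z\le0)$. Then $\pi\le 5/9$ and $\pi\le2\rho$.
\end{lem}

\begin{proof}
A finitely supported law of mean zero is a mixture of laws of mean zero with at most two atoms. (Take a negative and a positive atom, subtract the largest possible multiple of the mean-zero law on these two points, and repeat.) Both $\pi$ and $\rho$ are linear in the law of $X$ and in the law of $Y$. So we may assume that $X\in\{-a_1,b_1\}$ and $Y\in\{-a_2,b_2\}$, where $0<a_i\le1$ and $b_i\ge0$; the choice $b_i=0$ covers the constant $0$. The values $b_i$ and $-a_i$ have probabilities
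\[
p_i=\frac{a_i}{a_i+b_i}\le\frac1{1+b_i}\qquad\text{and}\qquad q_i=1-p_i=\frac{b_i}{a_i}\,p_i.
\]
By symmetry, let $a_1+b_1\ge a_2+b_2$. Then $X+Y$ takes the values
\[
-a_1-a_2\ <\ b_2-a_1\ \le\ b_1-a_2\ <\ b_1+b_2
\]
with probabilities $q_1q_2$, $q_1p_2$, $p_1q_2$, $p_1p_2$, respectively. We may assume that $b_1+b_2>1$, as otherwise $\pi=0$. The cases below correspond to the number of these four values that exceed $1$.

\medskip\noindent{\bf Case 1.} $b_1-a_2\le1$.

Here $\pi=p_1p_2\le1/(1+b_1+b_2)<1/2$. Also $2b_1>b_1+1-b_2\ge b_1+a_1-b_2\ge a_2$. After multiplication by $2a_1/\pi$, the probabilities of the three smallest values become
\[
\frac{2b_1b_2}{a_2}\ge b_2,\qquad 2b_1,\qquad \frac{2a_1b_2}{a_2}\ge a_1b_2.
\]
Now $b_2+2b_1\ge1+b_1$ and $1+b_1+a_1b_2\ge1+a_1(b_1+b_2)\ge1+a_1$, so
\[
\frac{2a_1}{\pi}\,\PP(X+Y\le s)\ \ge\
\begin{cases}
0 & \text{if } s<-a_1-a_2,\\
b_2 & \text{if } -a_1-a_2\le s<b_2-a_1,\\
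1+b_1 & \text{if } b_2-a_1\le s<b_1-a_2,\\
1+a_1 & \text{if } b_1-a_2\le s\le1.
\end{cases}
\]
In each line the right side is at least $a_1+s$. Substituting $s=-Z\le1$ and taking the expectation over $Z$ gives $2a_1\rho/\pi\ge a_1$, as required.

\medskip\noindent{\bf Case 2.} $b_2-a_1\le1<b_1-a_2$.

Here $\pi=p_1<1/2$, because $b_1>1$. Markov's inequality for the nonnegative variable $Y+Z+1+a_2$ shows that $\PP(Y+Z\le a_1)\ge a_1/(1+a_1+a_2)$. Hence
\[
\rho\ge\frac{q_1a_1}{1+a_1+a_2}=\frac{p_1b_1}{1+a_1+a_2}\ge\frac{1+a_2}{2+a_2}\,\pi\ge\frac\pi2.
\]

\medskip\noindent{\bf Case 3.} $1<b_2-a_1$.

Here $1-\pi=q_1q_2$. Let $\theta=1/(1+a_1+a_2)$, so that $1/3\le\theta<1$. Markov's inequality for $Z+1$ gives $\PP(Z\le a_1+a_2)\ge1-\theta$, whence $\rho\ge(1-\pi)(1-\theta)$. It therefore suffices to prove
\begin{equation}\label{goal}
1-\pi\ge\frac49\qquad\text{and}\qquad(1-\pi)(3-2\theta)\ge1.
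\end{equation}
For $i=1,2$ we have $a_i+b_i>1/\theta$, so
\[
1-\pi\ge(1-\theta a_1)(1-\theta a_2)=\theta+\theta^2a_1a_2.
\]
If $\theta\ge1/2$, then \eqref{goal} follows from $1-\pi\ge\theta$ and $\theta(3-2\theta)-1=(2\theta-1)(1-\theta)\ge0$. If $1/3\le\theta<1/2$, we use $a_1a_2\ge a_1+a_2-1=1/\theta-2$ to get $1-\pi\ge2\theta(1-\theta)\ge4/9$. Then \eqref{goal} follows from
\[
2\theta(1-\theta)(3-2\theta)-1=(1-2\theta)\bigl(1-2(1-\theta)^2\bigr)\ge0.\qedhere
\]
\end{proof}

\section{Non-extremal configurations}

We now show that a reduced $3$-graph missing one of the $g_j$ has a fractional matching that is larger than $m$ by a constant factor.

\begin{lem}\label{slack}
There is an absolute constant $\delta>0$ such that the following holds for all sufficiently large $m$. If $F$ is reduced and $g_j\notin F$ for some $j\in[m]$, then $\nu^*(F)\ge(1+\delta)m$.
\end{lem}

\begin{proof}
Let $0<\delta<1$ be small, let $N=\lceil3(1+\delta)m\rceil$, and suppose that $\nu^*(F)<(1+\delta)m$. Let $F'$ be the $3$-graph on $[N]$ formed by the edges of $F$ inside $[N]$; vertices beyond $n$, if there are any, are isolated. Define $\beta$ by $|F'|=(1-\beta)N^3/6$.

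By Lemma~\ref{extremal}, $j>m/10$. Every triple among the last $j$ vertices of $[3m]$ is $\ge g_j$, and so is not an edge. Since $N\le6m$, for large $m$ we obtain
\begin{equation}\label{beta}
\beta\ge\frac6{N^3}\binom j3\ge10^{-6}.
\end{equation}

As $\nu^*(F)<N/3$, the $3$-graph $F'$ has no perfect fractional matching. By Farkas' lemma, there is $\omega:[N]\to\mathbb R$ whose sum over $[N]$ is negative and whose sum over each edge of $F'$ is nonnegative. Subtracting the average value from $\omega$, we arrange that
\[
\sum_{v\in[N]}\omega(v)=0\qquad\text{and}\qquad\sum_{v\in e}\omega(v)>0\quad\text{for all }e\in F'.
\]
Since $\{1,2,3\}\in F'$, the function $\omega$ is not identically zero. Rescale it so that its minimum is $-1$, attained at a vertex $u$.

Let $X,Y,Z$ be the values of $\omega$ at three independent uniformly random vertices of $[N]$, and let $\pi=\PP(X+Y>1)$. Each edge of $F'$ gives six ordered triples with positive sum, so $\PP(X+Y+Z\le0)\le\beta$. By Lemma~\ref{tail}, $\pi\le\min\{2\beta,5/9\}$, and hence
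\begin{equation}\label{taupi}
\tau\pi\le0.49\pi+(\tau-0.49)_+\pi\le0.98\beta+\tfrac59(\tau-0.49)_+.
\end{equation}

Now we count the edges of $F\setminus F'$. By Lemma~\ref{reduced}, each has the form $\{x,y,z\}$ with $x<y\le N<z$. If $u\notin\{x,y\}$, then $\{x,y,u\}\in F'$ by stability, and so $\omega(x)+\omega(y)>1$. Thus there are at most $\pi N^2/2+N$ choices for $\{x,y\}$, and at most $n-3m=\tau m$ choices for $z$. This gives
\[
|F|\le(1-\beta)\frac{N^3}6+\tau m\left(\frac{\pi N^2}2+N\right).
\]
Using $\tau<8$ and then \eqref{taupi}, we get
\begin{align*}
\frac{6|F|}{m^3}&\le27(1-\beta+\tau\pi)+O(\delta+1/m)\\
&\le27+15(\tau-0.49)_+-0.54\beta+O(\delta+1/m).
\end{align*}
Since $|F|>f(n,m,3)$, Lemma~\ref{f}(b) yields $\beta=O(\delta+1/m)$. This contradicts \eqref{beta} when $\delta$ is a small enough constant and $m$ is large.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $\delta$ be given by Lemma~\ref{slack}. Choose $m_0$ so that, for every $m\ge m_0$, Lemmas~\ref{rounding}, \ref{extremal}, and \ref{slack} apply and $r=\lceil m^{2/3}\rceil$ satisfies $r<m$ and
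\begin{equation}\label{room}
\frac{0.9m}{m-r}+\frac{0.1m}{(1+\delta)m-r}\le1.
\end{equation}
This is possible because the left side tends to $0.9+0.1/(1+\delta)<1$.

We prove by induction on $m$ that the conclusion of the theorem holds whenever $n\ge3m$ and $n-m\ge10m_0$. As $n-m\ge2n/3$, this gives the theorem with $n_0=15m_0$. The case $m=1$ is trivial, so let $m\ge2$. By Lemma~\ref{shift}, we may assume that every $F_i$ is stable.

Suppose first that some $F_i$, say $F_m$, contains $\{1,3m-1,3m\}$. Delete the vertex $1$ from $F_1,\dots,F_{m-1}$. By Lemma~\ref{f}(a), each of them keeps more than $f(n-1,m-1,3)$ edges, and the difference $n-m$ is unchanged. By induction, they admit a rainbow matching $M$ avoiding the vertex $1$. At least two vertices $x<y$ of $\{2,\dots,3m\}$ are not covered by $M$, and $\{1,x,y\}\in F_m$ by stability. Adding this edge to $M$ gives the required rainbow matching.

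Otherwise every $F_i$ is reduced. Lemma~\ref{reduced} gives $10m>n-m$, so $m>m_0$. Relabel so that $F_1,\dots,F_t$ are exactly those $F_i$ that miss at least one of $g_1,\dots,g_m$.

If $t\le m/10$, then $g_i\in F_i$ for $i\le t$ by Lemma~\ref{extremal}, and for $i>t$ by the choice of $t$. So $g_1,\dots,g_m$ is a rainbow matching.

If $t>m/10$, then we use that $\nu^*(F_i)\ge(1+\delta)m$ for $i\le t$, by Lemma~\ref{slack}, and that $\nu^*(F_i)\ge m$ for $i>t$. By \eqref{room},
\[
\sum_{i=1}^m\frac1{\nu^*(F_i)-r}\le\frac{m-t}{m-r}+\frac{t}{(1+\delta)m-r}\le1,
\]
and Lemma~\ref{rounding} provides a rainbow matching. \qed

\end{document}
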